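\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bbf}{\mathbf{f}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}_\alpha}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{cor}{Corollary}

\title{Equipartition and energy cascade for the $3$D Navier-Stokes-Voigt equations and their inviscid limit}
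\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} Simulations of the Navier-Stokes-Voigt model at small viscosity suggest that energy leaves the large scales and is equipartitioned among the small ones. We prove results of this kind for the three-dimensional periodic equations with a thermal background of arbitrarily small positive temperature. First, the inviscid equations, without truncation, generate a unique global flow which preserves the Gibbs measure, and the time-averaged velocity of this deterministic flow vanishes. Second, the flow is mixing under an arbitrarily weak random force which is constant in space, has one fixed direction, and does no work on the nonzero modes. Consequently the entire energy of an arbitrarily large initial flow cascades to infinitely small scales. Third, the invariant measures of the viscous model, with thermal noise and a forcing of fixed Stokes response, converge to the Gibbs measure as the viscosity vanishes and the resolution increases. For steady forcing this needs no stirring by the random force, and the convergence has a logarithmic rate. For white-in-time forcing with stirring, the mean energy flux is asymptotically constant across the equipartition range.

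\vskip 0.25in

\noindent{\bf MSC:} 76D06, 76F55, 35Q35, 37A25, 60H15

\vskip 0.25in

\noindent{\bf Keywords:} Navier-Stokes-Voigt, Euler-Voigt, Gibbs measure, equipartition, mixing, energy cascade.

\section{Introduction}

This paper concerns the long-time statistics of the three-dimensional Navier-Stokes-Voigt (NSV) equations
\be
\label{nsv}
\partial_t(\bv-\alpha^2\Delta\bv)-\nu\Delta\bv+\bv\cdot\nabla\bv+\nabla p=\bbf,\qquad \nabla\cdot\bv=0,
\ee
in the periodic box $\Omega=[0,2\pi]^3$, when the length $\alpha>0$ is fixed and the viscosity $\nu$ is small or zero. The case $\nu=0$ is called the Euler-Voigt model. The equations go back to Oskolkov \cite{osk}, and Cao, Lunasin and Titi \cite{clt} proposed them for the simulation of turbulence. They are globally well posed in $H^1$. Without viscosity and forcing they conserve the $\alpha$-energy
\[
\cE(\bv)=\frac12|\bv|_{L^2}^2+\frac{\alpha^2}{2}|\nabla\bv|_{L^2}^2 .
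\]

Ramos and Titi \cite{rt} proved that, for fixed $\nu$ and $\alpha\to0$, invariant measures of \eqref{nsv} converge along subsequences to stationary statistical solutions of the Navier-Stokes equations. Their theorem describes the regime in which $\alpha$ is below the Kolmogorov length. The model is meant to save computational effort in the opposite regime, and there the evidence is numerical. The shell model simulations of Levant, Ramos and Titi \cite{lrt} show energy passing from the large scales into a range of wavenumbers where it is equipartitioned; see \cite{dkb,kptr} for later simulations. The averaged energy budget of \cite[Section 5]{rt} gives a constant flux, but only under the assumption that there is a range in which dissipation is negligible. Neither equipartition nor a cascade can hold for all solutions, because \eqref{nsv} has laminar solutions for all $\alpha$ and $\nu$. One has to consider typical solutions in some ensemble.

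The ensemble which expresses equipartition is the Gibbs measure $\mu$, formally proportional to $\exp(-\cE/\theta)$, where $\theta>0$ is the temperature. For Galerkin truncations of the Euler equations such measures were studied by Lee \cite{lee} and Kraichnan \cite{kr73}, and the simulations in \cite{cbdb} show that thermalized modes damp the large scales. Without truncation, $\mu$ is carried by distributions of regularity just below $-1/2$, so the existence of a dynamics is itself in question. For the two-dimensional Euler equations, solutions preserving a Gaussian measure were obtained by compactness in \cite{ac}. Unique Gibbs dynamics are known for many dispersive equations \cite{bou,bdny}, including the BBM equation \cite{ds}, which is the one-dimensional analogue of the Euler-Voigt model.

We prove that the three-dimensional Euler-Voigt equations have a unique global flow preserving $\mu$ (Theorem \ref{thmflow}). It is defined at $\bU+\bX$ for every $\bU\in H^1$ with zero mean and divergence and for $\mu$-almost every $\bX$. We think of $\bU$ as a large-scale flow and of $\bX$ as a thermal background, which can be as weak as we please. The time average of the solution converges to zero (Theorem \ref{thmmean}). In particular, no steady Euler flow persists as a mean flow.

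Our main result is Theorem \ref{thmmix}. Apply a force which is constant in space, points in one fixed irrational direction, and makes the mean velocity an Ornstein-Uhlenbeck process of arbitrarily small amplitude. Then the Euler-Voigt dynamics is mixing with respect to $\mu$. This force does no work on the nonzero modes and there is no dissipation, so smooth solutions and Galerkin approximations conserve the $\alpha$-energy of those modes exactly. Nevertheless, the solution issued from $\bU+\bX$ converges in law to $\mu$, \emph{at the original temperature}, however large $\bU$ is. The whole $\alpha$-energy of $\bU$ is carried to infinite wavenumber (Corollary \ref{corcascade}). We know of no earlier construction of a unique Gibbs flow, and no earlier proof of mixing, for an untruncated inviscid incompressible fluid model in three dimensions.

In Section \ref{secvisc} we return to $\nu>0$ and add the thermal noise of Landau and Lifshitz. For a steady force, with no stirring of the mean velocity, the invariant measures converge to $\mu$, and the effective viscosity is at least $c\,\nu\log(1/\nu)$ (Theorem \ref{thmsteady}). For white-in-time forcing with stirring, we obtain equipartition together with a constant flux (Theorem \ref{thmflux}). In that setting, this establishes the range of wavenumbers assumed in \cite{rt}.

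The results on long-time behavior rest on one observation. In the Voigt model the modes of wavenumber $M\gg1$ are slow. Their Reynolds stress acts on a given large-scale mode with strength $M^{-1/2}$, but it persists for a time $M^{1/2}$. Each of the infinitely many dyadic scales therefore has an effect of order one. We turn this into explicit test functions for the Liouville equation.

Several tools are borrowed. The decomposition of the generator into creation and annihilation parts follows \cite{gp}, and the use of test functions of low degree is inspired by \cite{lqsy}. The uniqueness proof adapts the logarithmic argument of Yudovich \cite{yud}, in a class of solutions modeled on \cite{af}. The idea of obtaining ergodicity from a conservative noise is due to \cite{ovy,ffl}, where the noise acts on all particles. Here a single scalar noise suffices, and there is no viscous contraction of the high modes as in \cite{hm}. Our noise is a form of Kraichnan's random sweeping \cite{kr64}. It has an effect because \eqref{nsv} is not Galilean invariant.

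The results have the following limits. They require $\alpha>0$ and $\theta>0$. We do not prove that the unforced flow is ergodic, and we obtain no rate of mixing. In Section \ref{secvisc} the forcing is scaled with $\nu$, as in \cite{kuk}, so those theorems are not a zeroth law for a fixed force.

\section{Mathematical framework}

We normalize the volume of $\Omega$ to one. Let $H^s$ be the Sobolev space of real, periodic, divergence-free fields with zero mean. We put $H=H^0$ and $V=H^1$, with norms $|\bu|$ and $\|\bu\|=|\nabla\bu|$. As usual, $A=-\Delta$ and $B(\bu,\bv)=P_{LH}(\bu\cdot\nabla\bv)$, where $P_{LH}$ is the Leray-Helmholtz projector. The projector onto the wavenumbers $0<|k|<N$ is $P_N$.

Fix a unit vector $\xi\in\mathbb{R}^3$ with $\xi\cdot k\neq0$ for all $k\in\mathbb{Z}^3\setminus\{0\}$. If $\nu=0$ and $\bbf=\dot m(t)\xi$, then $\bv=m(t)\xi+\bu$ solves \eqref{nsv} when its zero-mean part $\bu$ solves
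\be
\label{ev}
(I+\alpha^2A)\frac{d\bu}{dt}+B(\bu,\bu)+m(t)\,\xi\cdot\nabla\bu=0 .
\ee
The unforced model is the case $m=0$. The Galerkin approximation of \eqref{ev} is
\be
\label{gal}
(I+\alpha^2A)\frac{d\bu}{dt}+P_NB(P_N\bu,P_N\bu)+m(t)\,\xi\cdot\nabla\bu=0 ,
\ee
in which the modes with $|k|\geq N$ evolve linearly. Constants may depend on $\alpha$ and $\theta$.

For $k\in\mathbb{Z}^3\setminus\{0\}$, choose a real orthonormal basis $e_{k,1},e_{k,2}$ of $k^\perp$, with $e_{-k,j}=e_{k,j}$. The letters $a,b,c$ denote modes, that is, pairs of a wave vector and a polarization. Their wave vectors are $k,p,q$, respectively, and primes are used in the same way. For $a=(k,j)$ let $\bar a=(-k,j)$. With $\jp{k}=(1+\alpha^2|k|^2)^{1/2}$, we write
\[
\bu=\sum_a\frac{\sqrt\theta}{\jp{k}}\,g_a\,e_a\,e^{ik\cdot x},\qquad g_{\bar a}=\overline{g_a},\qquad \cE(\bu)=\frac\theta2\sum_a|g_a|^2 .
\]
The \emph{Gibbs measure} $\mu$ is the law of $\bu$ when the $g_a$ are standard complex Gaussians, independent except for the relation $g_{\bar a}=\overline{g_a}$. It is carried by $H^s$ for $s<-1/2$, and
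\be
\label{equi}
\int|\hat\bu_k|^2\,d\mu=\frac{2\theta}{1+\alpha^2|k|^2}.
\ee
We denote the norm of $L^r(\mu)$ by $\|\cdot\|_r$. By the Cameron-Martin theorem, if $\bU\in V$ and $\bX$ has law $\mu$, then the law of $\bU+\bX$ is equivalent to $\mu$, with a density $\rho_{\bU}\in L^2(\mu)$.

In these coordinates \eqref{ev} reads
\be
\label{evg}
\dot g_a=\sum_{b,c}T^a_{bc}\,g_bg_c-i\,m(t)\,\omega(k)\,g_a,\qquad \omega(k)=\frac{\xi\cdot k}{\jp{k}^2}\neq0 .
\ee
Here $T^a_{bc}=0$ unless $p+q=k$, and in that case
\be
\label{T}
T^a_{bc}=-\frac{i\sqrt\theta\;e_b\cdot(k\otimes e_a+e_a\otimes k)e_c}{2\jp{k}\jp{p}\jp{q}},\qquad |T^a_{bc}|\leq\frac{C}{|p||q|}.
\ee
System \eqref{gal} keeps the triads with $|k|,|p|,|q|<N$. The right-hand side of the equation for $g_a$ has no nonlinear term containing $g_a$, and $\cE(P_N\bu)$ is conserved. Hence, by Liouville's theorem, \eqref{gal} preserves $\mu$ for every continuous function $m$.

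We recall some Gaussian analysis; see \cite{jan}. Let $\partial_a=\partial/\partial g_a$. Its adjoint in $L^2(\mu)$ is $\partial_a^*=g_a-\partial_{\bar a}$, and $[\partial_a,\partial_b^*]=\delta_{ab}$. The Wick monomials $Z=\partial_{a_1}^*\cdots\partial_{a_n}^*1$, which we simply call \emph{monomials}, form an orthogonal basis of $L^2(\mu)$. Those of degree $n$ span the closed subspace $\cH_n$. If
\[
F=\sum\phi(a_1,\dots,a_n)\,\partial_{a_1}^*\cdots\partial_{a_n}^*1,
\]
then $\|F\|_2^2\leq n!\sum|\phi|^2$, with equality when the kernel $\phi$ is symmetric. In particular,
\be
\label{create}
\Big\|\sum_c\partial_c^*F_c\Big\|_2^2\leq(n+1)\sum_c\|F_c\|_2^2,\qquad F_c\in\cH_n .
\ee
On each $\cH_n$ the norms $\|\cdot\|_r$, $1<r<\infty$, are equivalent. A \emph{polynomial} is a finite linear combination of monomials.

The generator of \eqref{gal} is $\cA^N+m(t)\cR$, where
\[
\cA^N=\sum_{|k|,|p|,|q|<N}T^a_{bc}\,g_bg_c\,\partial_a,\qquad \cR=-i\sum_a\omega(k)\,g_a\partial_a .
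\]
Since $\omega$ is odd, $\cR Z=-i\omega(Z)Z$ for every monomial, where $\omega(Z)=\omega(k_1)+\dots+\omega(k_n)$. We call $\omega(Z)$ the \emph{frequency} of $Z$. The operator $\cR$ is bounded on each $\cH_n$. We also define
\be
\label{Apm}
\cA_+=\sum T^a_{bc}\,\partial_b^*\partial_c^*\partial_a,\qquad
\cA_-=-\sum\overline{T^a_{bc}}\,\partial_a^*\partial_b\partial_c,\qquad \cA=\cA_++\cA_- ,
\ee
and we let $\cA^N_\pm$ be the same sums over $|k|,|p|,|q|<N$.

\begin{lemma}
\label{lemA}
If $F\in\cH_n$ has the symmetric kernel $\phi$, then
\be
\label{Aplus}
\|\cA_+F\|_2^2\leq C_n\sum|k_1|^{-1}|\phi(a_1,\dots,a_n)|^2 .
\ee
The operators $\cA_\pm:\cH_n\to\cH_{n\pm1}$ are bounded, $\cA^N=\cA^N_++\cA^N_-$, and $\cA^NF\to\cA F$ in $L^2(\mu)$. Moreover,
\be
\label{second}
\|\cA^2g_a\|_2+\|\cR\cA g_a\|_2+\|\cR g_a\|_2\leq C|k|^{-1}\log^{1/2}(1+|k|).
\ee
\end{lemma}

\pf By \eqref{T},
\be
\label{Tsum}
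\sum_{b,c}|T^a_{bc}|^2\leq C\sum_{p\neq0,k}|p|^{-2}|k-p|^{-2}\leq C|k|^{-1}.
\ee
A kernel of $\cA_+F$ is $n\sum_{a_1}T^{a_1}_{bc}\phi(a_1,\dots,a_n)$. For given $b$ and $c$, at most two modes $a_1$ contribute. This proves \eqref{Aplus}. Hence $\cA_+$ and $\cA_-=-\cA_+^*$ are bounded on each $\cH_n$. The same bounds hold for $\cA^N_\pm$, and $\cA_\pm^NF\to\cA_\pm F$ first for monomials and then by density.

Substituting $g_b=\partial_b^*+\partial_{\bar b}$ in $\cA^N$ gives terms which change the degree by $1$, $-1$ and $-3$, the first being $\cA_+^N$. Since $\cA^N$ generates a flow preserving $\mu$, it is skew-symmetric. Thus the second term is $-(\cA^N_+)^*$ and the third vanishes.

Finally, $\cA g_a=\cA_+g_a$ has the kernel $T^a_{bc}$. By \eqref{Aplus},
\[
\|\cA_+\cA g_a\|_2^2\leq C\sum_{p\neq0,k}|p|^{-3}|k-p|^{-2}\leq C|k|^{-2}\log(1+|k|).
\]
The function $\cA_-\cA g_a=-\cA_+^*\cA_+g_a$ is a combination of the two modes with wave vector $k$, with coefficients at most $C|k|^{-1}$ by \eqref{Tsum}. Since $|\omega(p)|\leq C|p|^{-1}$, we have $\|\cR g_a\|_2\leq C|k|^{-1}$ and $\|\cR\cA g_a\|_2^2\leq C\sum|p|^{-4}|k-p|^{-2}\leq C|k|^{-2}$. $\quad\Box$

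\section{Energy budget and the stress of the small scales}

The net rate at which $\alpha$-energy leaves the wavenumbers below $\kappa$ is
\[
e_\kappa=-\cA\big[\cE(P_\kappa\bu)\big]\in L^2(\mu).
\]
For smooth fields it equals $(B(\bu,\bu),P_\kappa\bu)$, which is the flux considered in \cite{rt}. Since $\cR\,\cE(P_\kappa\bu)=0$, the sweeping term in \eqref{ev} does no work and moves no energy between wavenumbers. The kinetic energy of a thermal field is infinite, but its excess over the equilibrium value,
\[
\mathcal{K}(\bu)=\frac12\sum_{k\neq0}\Big(|\hat\bu_k|^2-\frac{2\theta}{\jp{k}^2}\Big),
\]
converges in $L^2(\mu)$ because $\sum\jp{k}^{-4}<\infty$.

The next lemma singles out the part of the Reynolds stress at wavenumber $M$ that acts on a given mode $a$. In this section constants may depend on $a$.

\begin{lemma}
\label{lemS}
Fix a mode $a$ and $C_0\geq0$. Let $M$ be large enough, and let $D$ be obtained from $\{p\in\mathbb{Z}^3:M\leq|p|<2M\}$ by removing at most $C_0M^2$ points. There is a function
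\[
S_M=\sum_{p\in D,\ q=k-p}s_{bc}\,g_bg_c\in\cH_2,\qquad |s_{bc}|\leq C/M,
\]
where the sum includes all polarizations of $b$ and $c$, such that $\cA_-S_M=g_a$.
\end{lemma}

\pf Let $a',a''$ range over the two modes with wave vector $k$, and set
\[
\Gamma_{a'a''}=\sum_{p\in D,\ q=k-p}T^{a'}_{bc}\,\overline{T^{a''}_{bc}} .
\]
This matrix is real and symmetric. Let $e\perp k$ be a real unit vector, let $\Sigma=k\otimes e+e\otimes k$, and let $\pi_p$ be the orthogonal projector onto $p^\perp$. By \eqref{T}, the quadratic form $\Gamma$ at $e$ is at least $cM^{-4}\sum_{p\in D}|\pi_p\Sigma\pi_{k-p}|^2$. If $p$ is large and lies in a fixed narrow cone around $k\times e$, then $|\pi_p\Sigma\pi_{k-p}|\geq|\Sigma|/2$. This cone contains at least $cM^3$ points of $D$. Hence $\Gamma\geq c/M$.

By \eqref{Apm},
\be
\label{contract}
\cA_-(g_bg_c)=-2\sum_{a''}\overline{T^{a''}_{bc}}\,g_{a''}.
\ee
It suffices to take $s_{bc}=-\frac12\sum_{a'}(\Gamma^{-1})_{aa'}T^{a'}_{bc}$. $\quad\Box$

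\medskip

The remainder $\cA_+S_M$ is bounded uniformly in $M$, and so it can be made small by averaging over scales.

\begin{lemma}
\label{lemG}
For every mode $a$ and every $J\geq1$ there is a polynomial $G_J\in\cH_2$, involving only wavenumbers below $C2^J$, such that
\[
\cA_-G_J=g_a,\qquad \|\cA_+G_J\|_2\leq CJ^{-1/2},\qquad \|G_J\|_2\leq C2^{J/2}.
\]
\end{lemma}

\pf Take $G_J=J^{-1}\sum_{j=1}^JS_{2^jM_0}$, with $M_0$ large and no points removed. Its symmetric kernel is supported on $p+q=k$, $|p|\leq C2^J$, and is bounded by $C/(J|p|)$. By \eqref{Aplus},
\[
\|\cA_+G_J\|_2^2\leq CJ^{-2}\sum_{0<|p|\leq C2^J}|p|^{-3}\leq C/J .
\]
Similarly, $\|G_J\|_2^2\leq C\sum_{0<|p|\leq C2^J}|p|^{-2}\leq C2^J$. $\quad\Box$

\section{The Gibbs measure and statistical solutions of the Euler-Voigt model}

In this section $m$ is a given continuous function. Set
\[
\Lambda(\bu,\bv)=-\tfrac12(I+\alpha^2A)^{-1}\big(B(\bu,\bv)+B(\bv,\bu)\big).
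\]
By Lemma \ref{lemA}, each Fourier coefficient of $\Lambda(P_N\bu,P_N\bu)$ converges in $L^2(\mu)$. We call the limit $\bF(\bu)$. Its coordinates are the functions $\cA g_a$.

\begin{definition}
\label{defsol}
A statistical solution of \eqref{ev} on $[0,T]$ is a random element $\bu$ of $C([0,T];H^{-2})$ such that
\begin{enumerate}
\item[(1)] for some constant $C$, the law of $\bu(t)$ is at most $C\mu$ for every $t\in[0,T]$;
\item[(2)] almost surely, for every mode $a$ and every $t\in[0,T]$,
\[
g_a(\bu(t))=g_a(\bu(0))+\int_0^t\big[(\cA+m(\tau)\cR)g_a\big](\bu(\tau))\,d\tau .
\]
\end{enumerate}
\end{definition}

The chain rule gives, for every polynomial $G$,
\be
\label{chain}
G(\bu(t))=G(\bu(0))+\int_0^t\big[(\cA+m(\tau)\cR)G\big](\bu(\tau))\,d\tau .
\ee
By Condition 1 and Lemma \ref{lemA}, this identity extends to every $G\in\cH_n$, almost surely for each $t$.

\begin{prop}
\label{propuniq}
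Let $\bu$ and $\bu'$ be statistical solutions on the same probability space, with the same $m$ and with $\bu(0)=\bu'(0)$. Then $\bu=\bu'$ almost surely.
\end{prop}

\pf Let $\bd=\bu-\bu'$ and $\bw=\bu+\bu'$. Let $\Delta_l$ be the projector onto $2^l\leq|k|<2^{l+1}$, write $\bu^{(n)}=P_{2^n}\bu$, and set $x_l=2^{l/2}|\Delta_l\bd|$. We need three estimates.

First, apply \eqref{chain} with $G=\cA g_a$ and insert the result in Condition 2. By \eqref{second},
\[
\E\sup_{t\leq T}\big|g_a(\bu(t))-g_a(\bu(0))-t(\cA g_a)(\bu(0))\big|^2\leq C|k|^{-2}\log(1+|k|).
\]
The same holds for $\bu'$, and the terms at time zero coincide. Summing over a dyadic block, we obtain
\be
\label{u1}
\E\sup_{t\leq T}x_l(t)^2\leq C(l+1).
\ee

Second, under $\mu$ the field $\bu^{(n)}$ is a Gaussian trigonometric polynomial with pointwise variance at most $C2^n$. By Bernstein's inequality, its supremum is at most twice its maximum over a grid of $C2^{3n}$ points. Thus, for $\lambda\geq1$,
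\[
\mu\big(\|\bu^{(n)}\|_{L^\infty}>\lambda\,2^{n/2}n^{1/2}\big)\leq C2^{3n}e^{-c\lambda^2n}.
\]
It follows from Condition 1 that
\be
\label{u2}
K(t):=\sup_{n\geq1}2^{-n/2}n^{-1/2}\|\bw^{(n)}(t)\|_{L^\infty}\quad\text{satisfies}\quad\sup_{t\leq T}\E K(t)^2<\infty .
\ee

Third, let $\bz_n(\bu)=\bF(\bu)-\Lambda(\bu^{(n)},\bu^{(n)})$. If $l\leq n-2$, only triads with $|p|,|q|\geq2^{n-1}$ contribute to $\Delta_l\bz_n$. By \eqref{T},
\be
\label{u3}
\int|\Delta_l\bz_n|^2\,d\mu\leq C\,2^{3l}\,2^{-2l}\sum_{|p|\geq2^{n-1}}|p|^{-4}\leq C\,2^{l-n}.
\ee

Now fix $J\geq4$ and $l<J$. Take $n=J$ if $l\leq J/4$, and $n=4J$ otherwise. We decompose
\[
\bF(\bu)-\bF(\bu')=\sum_{i<n}\Lambda(\bw^{(n)},\Delta_i\bd)+\bz_n(\bu)-\bz_n(\bu').
\]
Only the wavenumbers of $\bw$ below $2^{\max(i,l)+2}$ contribute to $\Delta_l\Lambda(\bw^{(n)},\Delta_i\bd)$. Moreover, $\Lambda$ is a Fourier multiplier of order $-1$ applied to the tensor product of its arguments. Hence
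\[
2^{l/2}\big|\Delta_l\Lambda(\bw^{(n)},\Delta_i\bd)\big|\leq CKJ^{1/2}\,2^{-l/2}\,2^{\max(i,l)/2}\,|\Delta_i\bd|=CKJ^{1/2}\,2^{-\min(i,l)/2}\,x_i .
\]
The matrix $(2^{-\min(i,l)/2})_{i,l<J}$ has Hilbert-Schmidt norm at most $CJ^{1/2}$. Terms with $i\geq J$ occur only if $l>J/4$, and they carry the factor $2^{-l/2}\leq2^{-J/8}$. The sweeping term is skew-symmetric on each block. Therefore $E_J=(\sum_{l<J}x_l^2)^{1/2}$ satisfies
\be
\label{gron}
\frac{dE_J}{dt}\leq C_1JK(t)E_J+R_J(t),
\ee
where $C_1$ does not depend on $J$ and
\[
R_J=CKJ^{3/2}2^{-J/8}\sum_{J\leq i<4J}x_i+\sum_{l<J}2^{l/2}\big(|\Delta_l\bz_n(\bu)|+|\Delta_l\bz_n(\bu')|\big).
\]
Our choice of $n$ gives $2^{l-n/2}\leq2^{-J/4}$. By \eqref{u1}--\eqref{u3}, $\E\int_0^TR_J\,dt\leq CJ^32^{-J/8}$. So, almost surely, $K\in L^1(0,T)$ and
\[
\sum_J2^{J/9}\int_0^TR_J\,dt<\infty .
\]

Fix such a realization and suppose that $\bd(t_0)=0$. By \eqref{gron},
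\[
E_J(t)\leq\exp\Big(C_1J\int_{t_0}^tK\,d\tau\Big)\int_0^TR_J\,d\tau .
\]
The right-hand side tends to zero as $J\to\infty$, as long as $C_1\int_{t_0}^tK\,d\tau\leq\frac19\log2$. Thus $\bd$ vanishes on this time interval. Finitely many such intervals cover $[0,T]$. $\quad\Box$

\begin{thm}
\label{thmflow}
Let $\alpha,\theta>0$, let $m$ be continuous, and let $\bX$ have law $\mu$. For every $T$, the solutions of \eqref{gal} with initial value $\bX$ converge in probability in $C([0,T];H^{-2})$, as $N\to\infty$, to a statistical solution $\Phi^m_t(\bX)$ of \eqref{ev}. Each map $\Phi_t^m$ preserves $\mu$, and every statistical solution satisfies $\bu(t)=\Phi_t^m(\bu(0))$. For $m=0$ one has $\Phi^0_{t+s}=\Phi^0_t\circ\Phi^0_s$ almost everywhere.
\end{thm}

\pf Let $\bu^N$ solve \eqref{gal}. Its law at each time is $\mu$. By \eqref{Tsum}, the sequence is bounded in mean square in $H^1(0,T;H^{-1})$. Its laws are therefore tight on $C([0,T];H^{-2})$. Let $\bu$ be a limit in law, so that $\bu(t)$ has law $\mu$. The functional
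\[
\Xi_n(\bu)=\sup_{t\leq T}\Big|g_a(\bu(t))-g_a(\bu(0))-\int_0^t\big[(\cA^n+m\cR)g_a\big](\bu(\tau))\,d\tau\Big|
\]
is continuous on the path space, and $\E\,\Xi_n(\bu^N)\leq T\|\cA^Ng_a-\cA^ng_a\|_2$. Letting $N\to\infty$ and then $n\to\infty$ shows that $\bu$ is a statistical solution.

Consequently, every limit in law of pairs $(\bu^N,\bu^{N'})$, with $N,N'\to\infty$, is a pair of statistical solutions with the same initial value. By Proposition \ref{propuniq}, its two components coincide. This implies that $\bu^N$ is Cauchy in probability, as in \cite[Lemma 1.1]{gk}. The limit is a measurable function of $\bX$. The remaining assertions follow from Proposition \ref{propuniq}. $\quad\Box$

\medskip

For $\bU\in V$, the law of $\bU+\bX$ is equivalent to $\mu$. Hence $\Phi^m_t(\bU+\bX)$ is defined almost surely, is the limit of the Galerkin solutions, and satisfies \eqref{chain}. Our first result on long times concerns the unforced deterministic flow.

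\begin{thm}
\label{thmmean}
Let $\bU\in V$ and $\bu(t)=\Phi^0_t(\bU+\bX)$. For every $k\neq0$,
\[
\lim_{t\to\infty}\frac1t\int_0^t\hat\bu_k(\tau)\,d\tau=0\quad\text{almost surely},
\]
and for $t\geq2$ the expected modulus of this time average is at most $C(\log t)^{-1/2}$, with $C$ depending on $k$ and $\bU$.
\end{thm}

\pf Suppose first that $\bU=0$. By \eqref{chain} and Lemma \ref{lemG},
\[
\frac1t\int_0^tg_a(\bu(\tau))\,d\tau=\frac{G_J(\bu(t))-G_J(\bu(0))}{t}-\frac1t\int_0^t(\cA_+G_J)(\bu(\tau))\,d\tau .
\]
The norm of the right-hand side in $L^2(\mu)$ is at most $C2^{J/2}t^{-1}+CJ^{-1/2}$. Choosing $2^J$ comparable to $t$ gives the bound $C(\log t)^{-1/2}$. By Birkhoff's theorem the time averages converge almost surely, and the limit must be zero. For general $\bU$, we use the equivalence of the laws and the fact that $\rho_{\bU}\in L^2(\mu)$. $\quad\Box$

\section{Mixing and the averaged energy budget}

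We now let the mean velocity fluctuate. The key step is to show that only constants are invariant under both the sweeping and the nonlinearity.

\begin{prop}
\label{proprigid}
Let $F\in L^r(\mu)$ for some $r>1$. Suppose that
\be
\label{rigid}
\int FZ\,d\mu=0\quad\text{and}\quad\int F\,\cA Z\,d\mu=0
\ee
for every monomial $Z$ with $\omega(Z)\neq0$. Then $F$ is constant.
\end{prop}

\pf Let $\Pi_v$ be the orthogonal projector onto the span of the monomials of frequency $v$. Let $Z$ be a monomial of degree $n\geq1$ with $\omega(Z)=0$. We shall construct polynomials $G^M$ of degree $n+1$, made of monomials of nonzero frequency, such that
\be
\label{goal}
\Pi_0\cA G^M\to Z\quad\text{in }L^2(\mu)\quad\text{as }M\to\infty .
\ee
This suffices. Indeed, the degrees are bounded, so all $L^2$ convergence below also holds in the dual of $L^r(\mu)$. By \eqref{rigid},
\[
\int FZ\,d\mu=\lim\int F\,\Pi_0\cA G^M\,d\mu=\lim\int F\,\cA G^M\,d\mu=0 .
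\]
Thus $F$ annihilates all monomials other than $1$, and it is constant because polynomials are dense in the dual of $L^r(\mu)$.

Write $Z=\partial_a^*Y$, where $Y$ is a monomial of frequency $-\omega(k)\neq0$. From now on constants may depend on $Z$. Set
\[
v(p)=\omega(p)+\omega(k-p).
\]
As a function on $\mathbb{R}^3$, $v$ is not constant, since $v(0)=\omega(k)$ and $v(p)\to0$ at infinity. So for each real $v_0$, the function $(v(p)-v_0)\jp{p}^2\jp{k-p}^2$ is a nonzero polynomial of degree at most four. By the Schwartz-Zippel bound on its zeros in a cube of lattice points,
\be
\label{count}
\#\{p\in\mathbb{Z}^3:|p|<2M,\ v(p)=v_0\}\leq CM^2,
\ee
uniformly in $v_0$. We apply Lemma \ref{lemS} with $D=\{M\leq|p|<2M:v(p)\neq0\}$, and define
\[
G^M=\sum_{p\in D,\ q=k-p}s_{bc}\,\partial_b^*\partial_c^*Y .
\]
On $D$ we have $0<|v(p)|\leq C/M$. The frequencies $v(p)-\omega(k)$ of the monomials in $G^M$ are therefore nonzero for large $M$.

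By \eqref{Apm} and the commutation relations,
\be
\label{expand}
\cA(\partial_b^*\partial_c^*Y)=-2\sum_{a'}\overline{T^{a'}_{bc}}\,\partial_{a'}^*Y+\partial_b^*\partial_c^*\cA Y+\partial_c^*Q_b+\partial_b^*Q_c,
\ee
where
\[
Q_b=\sum_{b',b''}T^b_{b'b''}\,\partial_{b'}^*\partial_{b''}^*Y-2\sum_{a',c'}\overline{T^{a'}_{bc'}}\,\partial_{a'}^*\partial_{c'}Y,
\]
and $Q_c$ is defined in the same way. We multiply \eqref{expand} by $s_{bc}$, sum, and apply $\Pi_0$. By \eqref{contract} and $\cA_-S_M=g_a$, the first term gives exactly $\partial_a^*Y=Z$.

The second term gives $\sum s_{bc}\,\partial_b^*\partial_c^*\,\Pi_{-v(p)}\cA Y$. By \eqref{create}, used twice, and by \eqref{count}, its squared norm is at most
\[
\frac{C}{M^2}\sum_{p\in D}\|\Pi_{-v(p)}\cA Y\|_2^2\leq C\sum_{0<|v|\leq C/M}\|\Pi_v\cA Y\|_2^2 .
\]
This tends to zero, because $\sum_v\|\Pi_v\cA Y\|_2^2=\|\cA Y\|_2^2$ is finite.

The third term gives $\sum s_{bc}\,\partial_c^*\,\Pi_{-\omega(q)}Q_b$. We claim that
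\be
\label{Qb}
\|\Pi_{-\omega(q)}Q_b\|_2\leq C/M .
\ee
In the second sum defining $Q_b$, the mode $c'$ must occur in $Y$. So there are boundedly many terms, and each has a coefficient at most $C/M$ by \eqref{T}. In the first sum, a term survives the projection only if
\[
\omega(p')+\omega(p'')=\omega(k)-\omega(q),\qquad p'+p''=p .
\]
One of the two wave vectors, say $p''$, has length at least $M/2$. Then $\omega(p')=\omega(k)+O(1/M)$. Since $\omega(k)\neq0$ and $|\omega(p')|\leq C/|p'|$, this forces $|p'|\leq C$. Again there are boundedly many terms, each with a coefficient at most $C/M$. This proves \eqref{Qb}. For each $c$ there are at most two modes $b$ in the sum. By \eqref{create}, the squared norm of the third term is at most $CM^3\cdot M^{-2}\cdot M^{-2}=C/M$. The fourth term is estimated in the same way, and \eqref{goal} follows. $\quad\Box$

\medskip

Let $\sigma,\beta>0$, and take
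\be
\label{ou}
m(t)=\sigma y(t),\qquad dy=-\beta y\,dt+\sqrt{2\beta}\,dw,
\ee
where $w$ is a scalar Brownian motion. We assume that $y$ is stationary and independent of $\bX$. Its generator is $\cS=\beta(\partial_y^2-y\partial_y)$. Let $\bar\mu$ be the product of the standard Gaussian law of $y$ with $\mu$.

The pair $(y,\bu^N)$ is a stationary Markov process, whose semigroup $\cP^N_t$ consists of contractions of $L^2(\bar\mu)$. By Theorem \ref{thmflow}, applied for each path of $m$, it converges in probability to $(y,\Phi^m_t(\bX))$. Therefore $\cP_t^NG$ converges in $L^2(\bar\mu)$, first for bounded continuous $G$ and then for all $G$ by density. The limit $\cP_t$ is a semigroup, and the limit process is a stationary Markov process with this semigroup. We can now prove the main result.

\begin{thm}
\label{thmmix}
For all $\alpha,\theta,\sigma,\beta>0$, the Euler-Voigt dynamics \eqref{ev}, \eqref{ou} is mixing: for all $G,\rho\in L^2(\bar\mu)$,
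\[
\lim_{t\to\infty}\int\rho\;\cP_tG\,d\bar\mu=\int\rho\,d\bar\mu\int G\,d\bar\mu .
\]
\end{thm}

\pf By density, we may assume that $G$ is a real, smooth, compactly supported function of $y$ and finitely many modes. For large $N$, the function $\cP^N_tG$ depends only on $y$ and $P_N\bu$. Since $\cE(P_N\bu)$ is conserved, it is smooth, with derivatives growing at most exponentially in these variables. It solves
\[
\partial_t\cP_t^NG=(\cS+\cA^N+\sigma y\cR)\cP^N_tG,
\]
and the last two operators are skew-symmetric. Thus
\[
\frac{d}{dt}\|\cP^N_tG\|^2_{L^2(\bar\mu)}=-2\beta\|\partial_y\cP^N_tG\|^2_{L^2(\bar\mu)}.
\]
Let $F_t=\cP_tG$, and let $\E_y$ denote integration in $y$. The Gaussian Poincar\'e inequality and Fatou's lemma give
\be
\label{diss}
2\beta\int_0^\infty\|F_t-\E_yF_t\|^2_{L^2(\bar\mu)}\,dt\leq\|G\|^2_{L^2(\bar\mu)} .
\ee
By Lemma \ref{lemA}, we may also pass to the limit in the weak form of the equation. For every polynomial $\Psi$ in $y$ and the modes,
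\be
\label{weak}
\frac{d}{dt}\int F_t\Psi\,d\bar\mu=\int F_t\,(\cS-\cA-\sigma y\cR)\Psi\,d\bar\mu .
\ee

Let $t_n\to\infty$. By \eqref{weak}, the bounded functions $s\mapsto F_{t_n+s}$ are weakly equicontinuous on $[0,1]$. A subsequence converges weakly, uniformly in $s$, to a weakly continuous solution $F^\infty_s$ of \eqref{weak}. By \eqref{diss}, $F_s^\infty$ does not depend on $y$.

Let $Z$ be a monomial with $\omega(Z)\neq0$. With $\Psi=yZ$, equation \eqref{weak} becomes
\[
0=i\sigma\omega(Z)\int F^\infty_sZ\,d\mu .
\]
With $\Psi=Z$, it then gives $\int F_s^\infty\cA Z\,d\mu=0$. By Proposition \ref{proprigid}, $F_0^\infty$ is a constant, which must be $\int G\,d\bar\mu$. Since the sequence $t_n$ was arbitrary, $F_t$ converges weakly to this constant. $\quad\Box$

\begin{cor}
\label{corcascade}
Let $\bU\in V$ and $\bu(t)=\Phi^m_t(\bU+\bX)$, with $m$ given by \eqref{ou}.
\begin{enumerate}
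\item[(1)] For every $G\in L^2(\mu)$, both $\E\,G(\bu(t))$ and, almost surely, $\frac1t\int_0^tG(\bu(\tau))\,d\tau$ converge to $\int G\,d\mu$. In particular, the spectrum converges to \eqref{equi}.
\item[(2)] The mean excess kinetic energy $\E\,\mathcal{K}(\bu(t))$, which equals $\frac12|\bU|^2$ at $t=0$, tends to zero.
\item[(3)] For every $\kappa$, the total mean flux through $\kappa$ is
\[
\lim_{t\to\infty}\int_0^t\E\,e_\kappa(\bu(\tau))\,d\tau=\cE(P_\kappa\bU),
\]
and it tends to $\cE(\bU)$ as $\kappa\to\infty$.
\end{enumerate}
\end{cor}

\pf The convergence of expectations is Theorem \ref{thmmix} with $\rho=\rho_{\bU}$. A stationary Markov process with a mixing semigroup is ergodic, so Birkhoff's theorem and the equivalence of the laws give the convergence of time averages. Item (2) is the case $G=\mathcal{K}$. By \eqref{chain}, the integral in (3) equals
\[
\E\,\cE(P_\kappa(\bU+\bX))-\E\,\cE(P_\kappa\bu(t)).
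\]
The first term is $\cE(P_\kappa\bU)+\int\cE(P_\kappa\bu)\,d\mu$, and the second converges to $\int\cE(P_\kappa\bu)\,d\mu$. $\quad\Box$

\section{Invariant measures of the NSV model in the inviscid limit}
\label{secvisc}

We consider the NSV model with thermal noise, at an arbitrary resolution $N$. The unknown $\bu\in P_NH$ solves
\be
\label{snsv}
\begin{aligned}
(I+\alpha^2A)\,d\bu&+\big[\nu A\bu+P_NB(\bu,\bu)+m\,\xi\cdot\nabla\bu\big]dt\\
&=\sqrt{2\nu\theta}\,A^{1/2}P_N\,d\mathbf{W}+\nu\bbf\,dt+\sqrt\nu\,Q\,d\mathbf{W}' .
\end{aligned}
\ee
Here $0<\nu\leq1$, and $m$ is given by \eqref{ou}, now with $\sigma\geq0$. The processes $\mathbf{W}$ and $\mathbf{W}'$ are cylindrical Wiener processes in $H$, independent of each other and of $y$. The operator $Q$ is diagonal in the real Fourier basis $\{\bw_i\}$ of $H$. Both $\bbf$ and $Q$ are supported on the wavenumbers $|k|\leq\bar\kappa$, where $1\leq\bar\kappa<N$.

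The first term on the right is the thermal noise, which balances the viscosity at temperature $\theta$. The other two drive the system away from equilibrium. They are scaled so that the response of the linear Stokes system does not depend on $\nu$. Its Reynolds number is therefore of order $1/\nu$. In this section constants do not depend on $\nu$ or $N$.

Let $A\bw_i=\lambda_i\bw_i$, and use the real coordinates $x_i=\theta^{-1/2}(1+\alpha^2\lambda_i)^{1/2}(\bu,\bw_i)$, which are standard Gaussians under $\mu$. The generator of $(y,\bu)$ is
\[
\cL=\cS+\cA^N+\sigma y\cR+\nu\Big(\cL_0+h\cdot\nabla+\sum_i\eta_i\partial_i^2\Big),\qquad\cL_0=\sum_i\gamma_i(\partial_i^2-x_i\partial_i),
\]
where $(\bbf,\bu)=\theta\,h\cdot x$ and
\[
\gamma_i=\frac{\lambda_i}{1+\alpha^2\lambda_i}\in[\gamma_*,\alpha^{-2}],\qquad\gamma_*=\frac1{1+\alpha^2},\qquad\eta_i=\frac{|Q\bw_i|^2}{2\theta(1+\alpha^2\lambda_i)} .
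\]
The term with $Q$ injects $\alpha$-energy at the mean rate $\epsilon=\nu\theta\sum\eta_i$.

\begin{lemma}
\label{lemLr}
Choose $r\in(1,2]$ with $(r-1)\max\eta_i\leq\gamma_*/2$. The process $(y,\bu)$ has a unique invariant probability measure. Its density $\rho$ with respect to the corresponding marginal of $\bar\mu$ satisfies
\[
\|\rho\|_{L^r(\bar\mu)}\leq C,\qquad\|\partial_y\rho\|_{L^r(\bar\mu)}\leq C\sqrt\nu .
\]
\end{lemma}

\pf Let $z=(y,x)$ and $\Theta=1+\max\eta_i/\gamma_*$. The operators $\cA^N$ and $\cR$ annihilate functions of $|z|$. Hence, for $0<c<1/(2\Theta)$, we have $\cL e^{c|z|^2}\leq-e^{c|z|^2}$ outside a compact set. Since $\cL$ is elliptic, there is a unique invariant measure, it has a smooth positive density, and it integrates $e^{c|z|^2}$; see \cite{kha}. The coefficients of $\cL$ are polynomials of degree at most two. Harnack's inequality and interior estimates on balls of radius $(1+|z|)^{-2}$ give
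\[
\rho\leq C'(1+|z|)^{C'}e^{(\frac12-c)|z|^2},\qquad|\nabla_z\rho|+|\nabla_z^2\rho|\leq C'(1+|z|)^{C'}\rho,
\]
with $C'$ depending on $\nu$ and $N$. As $(r-1)(\Theta-1)<1$, these bounds justify testing the stationary equation with polynomials, with $\log\rho$ and with $\rho^{r-1}$.

Let $\psi=\rho^{r/2}$. All norms and integrals in the rest of the proof are taken with respect to $\bar\mu$. The identity $\int\rho\,\cL\rho^{r-1}=0$ reads
\be
\label{Lr}
\frac\beta\nu\|\partial_y\psi\|_2^2+\sum_i(\gamma_i+\eta_i)\|\partial_i\psi\|_2^2=\frac r2\int\psi\,h\cdot\nabla\psi+\frac r2\sum_i\eta_i\int x_i\psi\,\partial_i\psi .
\ee
Gaussian integration by parts gives $\|x_i\psi\|_2^2=\|\psi\|_2^2+2\int x_i\psi\,\partial_i\psi$. Expanding $\|x_i\psi-2\partial_i\psi\|_2^2\geq0$, we deduce that
\[
\int x_i\psi\,\partial_i\psi\leq2\|\partial_i\psi\|_2^2+\tfrac12\|\psi\|_2^2 .
\]
By the choice of $r$ and Young's inequality, \eqref{Lr} implies
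\be
\label{psi}
\nu^{-1}\|\partial_y\psi\|_2^2+\|\nabla\psi\|_2^2\leq C\|\psi\|_2^2 .
\ee
The logarithmic Sobolev inequality of Gross \cite{gro} states that $\int\psi^2\log(\psi^2/\|\psi\|_2^2)\leq2\|\nabla_z\psi\|_2^2$ in every dimension. Since $\int\rho=1$, Jensen's inequality bounds its left-hand side from below by $\frac{r}{r-1}\|\psi\|_2^2\log\|\rho\|_r$. Together with \eqref{psi}, this gives $\|\rho\|_r\leq C$. Finally, H\"older's inequality yields $\|\partial_y\rho\|_r\leq\frac2r\|\rho\|_r^{1-r/2}\|\partial_y\psi\|_2\leq C\sqrt\nu$. $\quad\Box$

\medskip

We write $\langle G\rangle^{\nu,N}=\int G\rho\,d\bar\mu$. The first theorem concerns a steady force and involves no sweeping.

\begin{thm}
\label{thmsteady}
Let $\sigma=0$ and $Q=0$, and set $R=\min(N,1/\nu)$. Then
\[
0\leq\big\langle(\bbf,\bu)\big\rangle^{\nu,N}\leq\frac{C}{\log(1+R)},\qquad\int\rho\log\rho\,d\bar\mu\leq\frac{C}{\log(1+R)} .
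\]
In particular, $\|\rho-1\|_{L^1(\bar\mu)}\to0$ as $\nu\to0$ and $N\to\infty$.
\end{thm}

\pf Lemma \ref{lemLr} applies with $r=2$. Let $I=\langle h\cdot x\rangle^{\nu,N}$, so that $|I|\leq C$. Testing the stationary equation with $\log\rho$ gives
\[
\frac{4\beta}{\nu}\|\partial_y\sqrt\rho\|_2^2+4\sum_i\gamma_i\|\partial_i\sqrt\rho\|_2^2=\int h\cdot\nabla\rho\,d\bar\mu=I .
\]
So $I\geq0$. The logarithmic Sobolev and Poincar\'e inequalities give $\int\rho\log\rho\,d\bar\mu\leq CI$ and $\|\sqrt\rho-1\|_2^2\leq CI$. If $Y$ is a polynomial of degree at most three with $\int Y\,d\mu=0$, it follows that
\be
\label{cubic}
\big|\langle Y\rangle^{\nu,N}\big|\leq\|\sqrt\rho-1\|_2\,\|\sqrt\rho+1\|_4\,\|Y\|_4\leq C\sqrt I\,\|Y\|_2 .
\ee

We may assume that $R$ is large. The function $h\cdot x$ is a combination of finitely many $g_a$. Let $G$ be the same combination of the functions $G_J$ of Lemma \ref{lemG}. We choose $2^J$ comparable to $R$, and small enough that $G$ involves only wavenumbers below $N$. Then $\cA^N_-G=h\cdot x$, and $\cA_+^NG$ is an orthogonal projection of $\cA_+G$. The identity $\langle\cL G\rangle^{\nu,N}=0$ becomes
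\[
I=-\big\langle\cA^N_+G+\nu\cL_0G+\nu h\cdot\nabla G\big\rangle^{\nu,N}.
\]
The three functions on the right belong to $\cH_3$, $\cH_2$ and $\cH_1$. By \eqref{cubic} and Lemma \ref{lemG},
\[
I\leq C\sqrt I\,\big(J^{-1/2}+\nu2^{J/2}\big)\leq C\sqrt I\,J^{-1/2}.
\]
Hence $I\leq C/J$, which proves both bounds. The last assertion follows from $\|\rho-1\|_1\leq2\|\sqrt\rho-1\|_2$. $\quad\Box$

\medskip

\noindent{\bf Remark.} At zero temperature, if $\bbf$ is a shear flow, the laminar state $A^{-1}\bbf$ is a steady solution for every $\nu$, and it has $(\bbf,\bu)=|A^{-1/2}\bbf|^2$. Define the effective viscosity by $\nu_{\rm eff}\langle(\bbf,\bu)\rangle^{\nu,N}=\nu|A^{-1/2}\bbf|^2$. Theorem \ref{thmsteady} shows that, for $\bbf\neq0$ and $N\geq1/\nu$, one has $\nu_{\rm eff}\geq c\,\nu\log(1/\nu)$ at every positive temperature.

\medskip

The last theorem gives equipartition and a constant flux on the same range of wavenumbers.

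\begin{thm}
\label{thmflux}
Let $\sigma>0$, and let $\nu\to0$ and $N\to\infty$ in any manner. Then
\[
\langle G\rangle^{\nu,N}\to\int G\,d\mu
\]
for every polynomial $G$. In particular, the spectrum converges to \eqref{equi}. If $Q\neq0$, then for every $\kappa>\bar\kappa$ the mean flux satisfies
\[
\frac1\epsilon\,\big\langle(B(\bu,\bu),P_\kappa\bu)\big\rangle^{\nu,N}\to1 .
\]
\end{thm}

\pf We regard the densities $\rho$ as elements of $L^r(\bar\mu)$. By Lemma \ref{lemLr}, every sequence of them has a subsequence converging weakly to some $F$, which has integral one and does not depend on $y$. Let $Z$ be a monomial. By Lemma \ref{lemA}, $\cA^NZ\to\cA Z$ in the dual of $L^r$. We can therefore pass to the limit in $\langle\cL(yZ)\rangle^{\nu,N}=0$ and in $\langle\cL Z\rangle^{\nu,N}=0$. This gives
\[
\sigma\omega(Z)\int FZ\,d\mu=0,\qquad\int F\,\cA Z\,d\mu=0 .
\]
By Proposition \ref{proprigid}, $F=1$. This proves the first assertion.

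For $\bar\kappa<\kappa\leq N$, the identity $\langle\cL\,\cE(P_\kappa\bu)\rangle^{\nu,N}=0$ is the averaged energy budget
\[
\begin{aligned}
\big\langle(B(\bu,\bu),P_\kappa\bu)\big\rangle^{\nu,N}={}&\epsilon+\nu\big\langle(\bbf,\bu)\big\rangle^{\nu,N}\\
&-\nu\Big(\big\langle\|P_\kappa\bu\|^2\big\rangle^{\nu,N}-\int\|P_\kappa\bu\|^2\,d\mu\Big).
\end{aligned}
\]
By the first assertion, the last two terms are $o(\nu)$. Since $\epsilon/\nu$ is a positive constant, the result follows. $\quad\Box$

\begin{thebibliography}{99}

\bibitem{ac} S. Albeverio and A.-B. Cruzeiro, Global flows with invariant (Gibbs) measures for Euler and Navier-Stokes two dimensional fluids, \emph{Comm. Math. Phys.} 129 (1990), 431--444.

\bibitem{af} L. Ambrosio and A. Figalli, On flows associated to Sobolev vector fields in Wiener spaces: an approach \`a la DiPerna-Lions, \emph{J. Funct. Anal.} 256 (2009), 179--214.

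\bibitem{bou} J. Bourgain, Periodic nonlinear Schr\"odinger equation and invariant measures, \emph{Comm. Math. Phys.} 166 (1994), 1--26.

\bibitem{bdny} B. Bringmann, Y. Deng, A. R. Nahmod and H. Yue, Invariant Gibbs measures for the three dimensional cubic nonlinear wave equation, \emph{Invent. Math.} 236 (2024), 1133--1411.

\bibitem{clt} Y. Cao, E. Lunasin and E. S. Titi, Global well-posedness of the three-dimensional viscous and inviscid simplified Bardina turbulence models, \emph{Commun. Math. Sci.} 4 (2006), 823--848.

\bibitem{cbdb} C. Cichowlas, P. Bona\"iti, F. Debbasch and M. Brachet, Effective dissipation and turbulence in spectrally truncated Euler flows, \emph{Phys. Rev. Lett.} 95 (2005), 264502.

\bibitem{ds} A.-S. de Suzzoni, Wave turbulence for the BBM equation: stability of a Gaussian statistics under the flow of BBM, \emph{Comm. Math. Phys.} 326 (2014), 773--813.

\bibitem{dkb} G. Di Molfetta, G. Krstulovic and M. Brachet, Self-truncation and scaling in Euler-Voigt-$\alpha$ and related fluid models, \emph{Phys. Rev. E} 92 (2015), 013020.

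\bibitem{ffl} J. Fritz, T. Funaki and J. L. Lebowitz, Stationary states of random Hamiltonian systems, \emph{Probab. Theory Related Fields} 99 (1994), 211--236.

\bibitem{gro} L. Gross, Logarithmic Sobolev inequalities, \emph{Amer. J. Math.} 97 (1975), 1061--1083.

\bibitem{gp} M. Gubinelli and N. Perkowski, The infinitesimal generator of the stochastic Burgers equation, \emph{Probab. Theory Related Fields} 178 (2020), 1067--1124.

\bibitem{gk} I. Gy\"ongy and N. Krylov, Existence of strong solutions for It\^o's stochastic equations via approximations, \emph{Probab. Theory Related Fields} 105 (1996), 143--158.

\bibitem{hm} M. Hairer and J. C. Mattingly, Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006), 993--1032.

\bibitem{jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{kptr} A. Kankaria, B. Pal, E. S. Titi and S. S. Ray, Dynamical slowdown, bottlenecks, and multiscaling in Voigt-regularised turbulence, arXiv:2608.27355 (2026).

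\bibitem{kha} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{kr64} R. H. Kraichnan, Kolmogorov's hypotheses and Eulerian turbulence theory, \emph{Phys. Fluids} 7 (1964), 1723--1734.

\bibitem{kr73} R. H. Kraichnan, Helical turbulence and absolute equilibrium, \emph{J. Fluid Mech.} 59 (1973), 745--752.

\bibitem{kuk} S. B. Kuksin, The Eulerian limit for 2D statistical hydrodynamics, \emph{J. Stat. Phys.} 115 (2004), 469--492.

\bibitem{lqsy} C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Superdiffusivity of asymmetric exclusion process in dimensions one and two, \emph{Comm. Math. Phys.} 244 (2004), 455--481.

\bibitem{lee} T. D. Lee, On some statistical properties of hydrodynamical and magneto-hydrodynamical fields, \emph{Quart. Appl. Math.} 10 (1952), 69--74.

\bibitem{lrt} B. Levant, F. Ramos and E. S. Titi, On the statistical properties of the 3D incompressible Navier-Stokes-Voigt model, \emph{Commun. Math. Sci.} 8 (2010), 277--293.

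\bibitem{ovy} S. Olla, S. R. S. Varadhan and H.-T. Yau, Hydrodynamical limit for a Hamiltonian system with weak noise, \emph{Comm. Math. Phys.} 155 (1993), 523--560.

\bibitem{osk} A. P. Oskolkov, The uniqueness and solvability in the large of boundary value problems for the equations of motion of aqueous solutions of polymers, \emph{Zap. Nauchn. Sem. LOMI} 38 (1973), 98--136.

\bibitem{rt} F. Ramos and E. S. Titi, Invariant measures for the 3D Navier-Stokes-Voigt equations and their Navier-Stokes limit, \emph{Discrete Contin. Dyn. Syst.} 28 (2010), 375--403.

\bibitem{yud} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
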